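\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cy}[1]{\langle #1\rangle}
\newcommand{\Uqr}{U_{\mathrm{qr}}}
\newcommand{\UR}{U_{\mathrm{R}}}
\newcommand{\UC}{U_{\triangle}}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the maximum densities of\\ five strongly connected subtournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Coregliano, Parente and Sato found the maximum asymptotic density of five
  strongly connected tournaments of size~$5$ and described all extremal
  sequences. We give a short proof of these results that can be checked by
  hand. Four identities with integer coefficients replace the semidefinite
  programs, and the uniqueness of the recursive blow-up of the $3$-cycle is
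  read off from a single well-chosen $3$-cycle.
\end{abstract}

\section{Introduction}

The \emph{density} $p(T;G)$ of a tournament~$T$ in a tournament~$G$ is the
proportion of the $|T|$-element sets of vertices of~$G$ that induce a copy
of~$T$. Call~$G$ \emph{locally transitive} if no $3$-cycle lies in the
outneighbourhood or in the inneighbourhood of a vertex. The standard example
is the \emph{carousel}~$R_{2n+1}$, in which each $v\in\mathbb{Z}_{2n+1}$ beats
$v+1,\ldots,v+n$. Among tournaments of its size, the carousel has the most
$4$-cycles (Colombo~\cite{Col}) and the most strongly connected subtournaments
of any given size (Beineke and Harary~\cite{BH}).

Maximizing the density of one prescribed tournament is harder; for size at
most~$4$, see~\cite{BLPP}. There are six strongly connected tournaments of
size~$5$. In the notation of Coregliano, Parente and Sato~\cite{CPS}, they
consist of the cycle $1\to2\to3\to4\to5\to1$ and the following arcs.
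\begin{align*}
  T_5^7 &: 13,14,24,25,35; & T_5^8 &: 13,14,24,25,53; & T_5^9 &: 13,14,24,35,52;\\
  T_5^{10} &: 14,24,31,35,52; & T_5^{11} &: 13,14,25,35,42; & T_5^{12} &: 13,24,35,41,52.
\end{align*}
Thus $T_5^{12}\cong R_5$. Substituting a transitive triple or a $3$-cycle for
one vertex of the $3$-cycle~$\vec C_3$ gives $T_5^7$ or~$T_5^{11}$
respectively, and substituting arcs for two of its vertices gives~$T_5^9$. The
asymptotic problem is solved in~\cite{CPS} for all of these but~$T_5^{10}$.

We describe the extremal sequences by their limits. A \emph{kernel} on a
probability space~$\Omega$ is a measurable function $U\colon\Omega^2\to[0,1]$
with $U(x,y)+U(y,x)=1$ almost everywhere. The random tournament~$G_n(U)$ is
obtained by picking independent points $x_1,\ldots,x_n$ and then,
independently for each pair $i<j$, letting~$i$ beat~$j$ with
probability~$U(x_i,x_j)$. Let $p(T;U)$ be the probability that
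$G_{|T|}(U)\cong T$. Two kernels are \emph{equivalent} if all these densities
agree. A sequence~$(T_n)$ of tournaments of increasing sizes \emph{converges
to}~$U$ if $p(T;T_n)\to p(T;U)$ for every~$T$. Three kernels occur as
maximizers.

The first is the constant kernel $\Uqr=1/2$, the limit of uniformly random
tournaments. Sequences converging to it are called
\emph{quasi-random}~\cite{CG}.

\begin{theorem}[\cite{CPS}]\label{thm:qr}
  The maximum density of~$T_5^8$ in tournaments of size~$n$ tends to~$15/128$.
  A sequence of tournaments of increasing sizes attains this limit if and only
  if it is quasi-random.
\end{theorem}

No other non-transitive tournament forces quasi-randomness through its
density~\cite{Han}.

The second kernel~$\UR$ is defined on $\mathbb{R}/\mathbb{Z}$ as the indicator
of $y-x\in(0,1/2)$. It is the limit of~$(R_{2n+1})$, and sequences converging
to it are called \emph{quasi-carousel}~\cite{Cor}.

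\begin{theorem}[\cite{CPS}]\label{thm:car}
  The maximum densities of~$T_5^7$ and~$T_5^{12}$ in tournaments of size~$n$
  tend to $5/16$ and~$1/16$ respectively. In each case, a sequence of
  tournaments of increasing sizes attains the limit if and only if it is
  quasi-carousel.
\end{theorem}

The third kernel~$\UC$ is defined on $\mathbb{Z}_3^{\mathbb{N}}$, with the
uniform product measure, as the indicator that $y_h=x_h+1$ at the first
coordinate~$h$ where $x$ and~$y$ differ. Its finite counterpart~$\vec C^3_n$
is built by cutting $n$ vertices into three parts of nearly equal size,
orienting the arcs between the parts cyclically, and recursing in each part.
After $h$ rounds, both objects consist of $3^h$ asymptotically equal cells
joined in the same way, and two random vertices share a cell with probability
$3^{-h}+o(1)$. Hence $(\vec C^3_n)$ converges to~$\UC$. Sequences with this
limit are called \emph{quasi-triangular}.

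\begin{theorem}[\cite{CPS}]\label{thm:tri}
  The maximum densities of~$T_5^9$ and~$T_5^{11}$ in tournaments of size~$n$
  tend to $3/8$ and~$1/16$ respectively. In each case, a sequence of
  tournaments of increasing sizes attains the limit if and only if it is
  quasi-triangular.
\end{theorem}

The only earlier proof of these theorems that we know is the original one. Its
upper bounds rest on fourteen positive semidefinite matrices found by
computer. Its uniqueness proof for Theorem~\ref{thm:tri} goes through a
structure theorem for tournaments avoiding $T_5^8$, $T_5^{10}$ and~$T_5^{12}$,
and a long analysis of their decomposition trees.

In the proof given here, the bound for~$T_5^7$ comes from the parities of the
outdegrees alone. One more square bounds the \emph{sum} of the densities of
$T_5^{11}$ and~$T_5^{12}$ by~$1/16$, which settles both at once. The bound
for~$T_5^9$ takes four squares. The bound for~$T_5^8$ takes seven squares with
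small integer coefficients, in place of matrices of total rank~$18$. For
quasi-triangular uniqueness, we find one $3$-cycle that exhibits the three top
parts, and observe that each part is again extremal. The only outside result
that we need is the existence of limit kernels.

Several ingredients are not new. Averaging squares over labelled triples is
the basic device of Razborov's flag algebras~\cite{Raz}, although we need none
of that theory. The classification of vertices around a $3$-cycle is used
in~\cite[Section~7]{CPS}, where the occurrences of $T_5^8$, $T_5^{10}$
and~$T_5^{12}$ in the first half of our Table~\ref{tab:prod} are listed. Some
of our squares, notably $Q_1$, $Q_5$ and~$Q_6$ below, can be recognized in the
matrices of~\cite{CPS}. The sign cancellation in Lemma~\ref{lem:parity} also
underlies the parity identity of Sikora and Kuc~\cite{SK}, who determine the
maximum density of~$R_{2k+1}$ up to a factor $O(\sqrt k)$.
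Lemma~\ref{lem:carousel} is due to Coregliano~\cite{Cor}, and we include its
proof.

Section~\ref{sec:LB} computes the densities in the three kernels.
Section~\ref{sec:count} sets up the counting, Section~\ref{sec:UB} proves the
upper bounds, and Section~\ref{sec:unique} treats equality and concludes the
proofs.

\section{Lower bounds}\label{sec:LB}

The computations in this section are continuous versions of those
in~\cite{CPS}. Each labelled copy of a tournament~$T$ of size~$5$ occurs
as~$G_5(U)$ with probability $|\Aut(T)|\,p(T;U)/120$.

Say that a kernel~$U$ \emph{splits} if $\Omega$ has a partition into
sets~$\Omega_j$ ($j\in\mathbb{Z}_3$) of measure~$1/3$ with $U=1$ almost
everywhere on each $\Omega_j\times\Omega_{j+1}$. We then write~$U_j$ for the
restriction of~$U$ to~$\Omega_j$, with the normalized measure. A strongly
connected subtournament lies in one part or meets all three. Five vertices
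distributed as $(2,2,1)$ induce~$T_5^9$, and five distributed as $(3,1,1)$
induce $T_5^7$ or~$T_5^{11}$. Therefore
\begin{equation}\label{eq:rec}
  p(T_5^9;U)=\frac{1}{243}\Bigl(90+\sum_{j}p(T_5^9;U_j)\Bigr).
\end{equation}

\begin{lemma}\label{lem:lb}
  We have $p(T_5^8;\Uqr)=15/128$ and
  \begin{align*}
    p(T_5^7;\UR)&=\frac5{16}; & p(T_5^{12};\UR)&=\frac1{16}; &
    p(T_5^9;\UC)&=\frac38; & p(T_5^{11};\UC)&=\frac1{16}.
  \end{align*}
\end{lemma}

\begin{proof}
  Since $\Aut(T_5^8)$ is trivial, the first density is $120/2^{10}$.

  In~$\UR$, if $v-u=a\in(0,1/2)$, then the points~$w$ with $v\to w\to u$ form
  a transitive interval of length~$a$. If the vertices $0,1,2$ of~$R_5$ are
  placed at $0,a,b$ with $0<a<b<1/2$, then the other two range over
  $(\frac12,\frac12+a)$ and $(\frac12+a,\frac12+b)$. Hence
  \[
    p(T_5^7;\UR)=120\int_0^{1/2}\frac{a^3}{6}\,da=\frac5{16},\qquad
    p(T_5^{12};\UR)=24\int_0^{1/2}\!\!\int_0^b a(b-a)\,da\,db=\frac1{16}.
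  \]

  The kernel~$\UC$ splits into three copies of itself, so~\eqref{eq:rec} gives
  $p(T_5^9;\UC)=90/240$. In the same way, the densities $c$ of~$\vec C_3$ and
  $t$ of~$T_5^{11}$ satisfy $27c=6+3c$ and $243t=60c+3t$. Thus $c=1/4$ and
  $t=1/16$.
\end{proof}

\section{Counting tournaments of size 5}\label{sec:count}

\subsection{Basic definitions and tournaments used}

From now on $U$ is an arbitrary kernel and $p_i=p(T_5^i;U)$, so that
$p_1+\cdots+p_{12}=1$. The twelve tournaments of size~$5$, numbered as
in~\cite{CPS}, have the following outdegree sequences.
\[
  \begin{array}{c|ccccccccc}
    i & 1 & 2 & 3 & 4 & 5 & 6 & 7,8 & 9,10,11 & 12\\\hline
    & 01234 & 01333 & 02233 & 02224 & 11134 & 11224 & 11233 & 12223 & 22222
  \end{array}
\]
Ties are broken by the vertices of outdegree~$3$. In $T_5^7$ and~$T_5^9$ their
outneighbourhoods are transitive, while in $T_5^8$, $T_5^{10}$ and~$T_5^{11}$
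one such outneighbourhood is a $3$-cycle. This $3$-cycle contains the vertex
of outdegree~$1$ in~$T_5^{10}$, but not in~$T_5^{11}$. The order of
$\Aut(T_5^i)$ is~$3$ for $i\in\{2,4,5,11\}$, is~$5$ for $i=12$, and is~$1$
otherwise.

Let $S=2U-1$, which is antisymmetric, and define
\[
  d(x)=\int S(x,y)\,dy,\quad e(x)=\int S(x,y)d(y)\,dy,\quad
  K(x,y)=\int S(x,z)S(y,z)\,dz.
\]
The kernel is \emph{balanced} if $d=0$ almost everywhere. Note that
\begin{equation}\label{eq:K3}
  \int K^3=\iiint\Bigl(\int S(x,z_1)S(x,z_2)S(x,z_3)\,dx\Bigr)^2dz_1\,dz_2\,dz_3\geq0.
\end{equation}

\subsection{Parities of outdegrees}

\begin{lemma}\label{lem:parity}
  Let $X$ be the number of even outdegrees minus the number of odd outdegrees
  in~$G_5(U)$. Then $5\int d^4=\mathbb{E}[X]$ and
  $5\int K^3=\mathbb{E}[(5-X^2)/4]$.
\end{lemma}

\begin{proof}
  Let $\sigma_{uv}$ be~$1$ if $u\to v$ and $-1$ if $v\to u$. Then
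  $X=\sum_u\pi_u$, where $\pi_u=\prod_{v\neq u}\sigma_{uv}$. Given the points,
  the signs of different pairs are independent and $\sigma_{uv}$ has
  mean~$S(x_u,x_v)$. So $\mathbb{E}[\pi_u]=\int d^4$. For $u\neq v$ we have
  $\sigma_{uv}\sigma_{vu}=-1$, so $\mathbb{E}[\pi_u\pi_v]=-\int K^3$. Hence
  $\mathbb{E}[X^2]=5-20\int K^3$.
\end{proof}

\subsection{Classes around a triple}

A triple $(x_0,x_1,x_2)$, indexed by~$\mathbb{Z}_3$, sorts the other vertices
into eight classes. Those in~$W$ beat the whole triple, those in~$L$ lose to
the whole triple, those in~$A_i$ lose only to~$x_i$, and those in~$B_i$ beat
only~$x_i$. The union~$C_i$ of $A_{i-1}$ and~$B_{i+1}$ consists of the
vertices~$y$ with $x_{i-1}\to y\to x_{i+1}$.

In a kernel, a point~$y$ falls in a class~$F$ with some probability~$w_F(y)$;
for example, $w_{A_0}(y)=U(x_0,y)U(y,x_1)U(y,x_2)$. In formulas, $F$ stands
for the size $\int w_F$ of the class, which is a function of the triple. For a
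function~$f$ of the triple, we define its weighted sums over $3$-cycles and
over transitive triples by
\begin{align*}
  \cy{f}&=120\int U(x_0,x_1)U(x_1,x_2)U(x_2,x_0)\,f,\\
  [f]&=120\int U(x_0,x_1)U(x_1,x_2)U(x_0,x_2)\,f.
\end{align*}
The first is invariant under rotation of the indices. A statement holds
\emph{on $3$-cycles} if it holds almost everywhere for the measure
defining~$\cy{\cdot}$.

For two of the eight classes, write
$FG=\iint w_F(y)w_G(z)\bigl(U(y,z)+U(z,y)\bigr)\,dy\,dz$. Inside $\cy{\cdot}$
or~$[\cdot]$, each of the two summands prescribes all ten arcs on
$x_0,x_1,x_2,y,z$. If these arcs form~$T_5^i$, the summand contributes
$|\Aut(T_5^i)|\,p_i$. Table~\ref{tab:prod} lists the products we need. For
instance, take a $3$-cycle with $y$ in~$W$ and $z$ in~$A_0$. If $y\to z$, the
outdegrees are $2,1,1,4,2$, which gives~$T_5^6$. If $z\to y$, they are
$2,1,1,3,3$ and the outneighbourhood of~$y$ is a $3$-cycle, which
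gives~$T_5^8$.

\begin{table}[ht]
  \[
    \renewcommand{\arraystretch}{1.15}
    \begin{array}{l|l|cc|l}
      \text{Triple} & \text{Classes }(F,G)\text{ of }(y,z) & y\to z & z\to y &
      \cy{FG}\text{ or }[FG]\\\hline
      \text{$3$-cycle}
      & (W,W) & T_5^5 & T_5^5 & 6p_5\\
      & (L,L) & T_5^2 & T_5^2 & 6p_2\\
      & (W,L) & T_5^4 & T_5^{11} & 3p_4+3p_{11}\\
      & (W,A_i) & T_5^6 & T_5^8 & p_6+p_8\\
      & (W,B_i) & T_5^6 & T_5^{10} & p_6+p_{10}\\
      & (B_i,L) & T_5^3 & T_5^8 & p_3+p_8\\
      & (A_i,L) & T_5^3 & T_5^{10} & p_3+p_{10}\\
      & (A_i,A_i),\ (B_i,B_i) & T_5^7 & T_5^7 & 2p_7\\
      & (A_i,B_{i-1}) & T_5^7 & T_5^{11} & p_7+3p_{11}\\
      & (A_i,A_{i+1}),\ (B_i,B_{i+1}) & T_5^9 & T_5^{10} & p_9+p_{10}\\
      & (A_i,B_i) & T_5^9 & T_5^{12} & p_9+5p_{12}\\
      & (B_{i+1},A_i) & T_5^9 & T_5^8 & p_9+p_8\\\hline
      \text{transitive}
      & (A_1,A_1) & T_5^3 & T_5^3 & 2p_3\\
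      & (B_1,B_1) & T_5^6 & T_5^6 & 2p_6\\
      & (A_2,A_2),\ (B_0,B_0) & T_5^9 & T_5^9 & 2p_9\\
      & (A_1,B_0),\ (A_1,B_1),\ (A_2,B_1) & T_5^8 & T_5^{10} & p_8+p_{10}\\
      & (A_1,A_2),\ (B_0,B_1) & T_5^{10} & T_5^{11} & p_{10}+3p_{11}\\
      & (A_2,B_0) & T_5^{10} & T_5^{12} & p_{10}+5p_{12}
    \end{array}
  \]
  \caption{Products of class sizes.}\label{tab:prod}
\end{table}

It is convenient to pair each class with its opposite. Put
\[
  Y=W-L,\qquad Y_i=A_i-B_i,\qquad Z=W+L,\qquad Z_i=A_i+B_i,
\]
and let $M=Y+Y_0+Y_1+Y_2$. Sorting points by class, we get
\begin{equation}\label{eq:dK}
  d(x_i)=2Y_i-M,\qquad K(x_0,x_1)=Z+Z_2-Z_0-Z_1.
\end{equation}
For $i\neq j$, Table~\ref{tab:prod} gives
\begin{equation}\label{eq:YZ}
  \begin{aligned}
    \cy{Y^2}&=6(p_2+p_5-p_4-p_{11}), & \cy{Z^2}&=6(p_2+p_5+p_4+p_{11}),\\
    \cy{YY_i}&=2(p_8-p_{10}), & \cy{ZZ_i}&=2(p_3+p_6+p_8+p_{10}),\\
    \cy{Y_i^2}&=4p_7-2p_9-10p_{12}, & \cy{Z_i^2}&=4p_7+2p_9+10p_{12},\\
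    \cy{Y_iY_j}&=p_9+2p_{10}-p_7-p_8-3p_{11}, &
    \cy{Z_iZ_j}&=3p_9+2p_{10}+p_7+p_8+3p_{11}.
  \end{aligned}
\end{equation}

Finally, $4\int U(x_1,x_2)U(x_2,x_0)\,dx_2=1+d(x_1)-d(x_0)-K(x_0,x_1)$.
Multiplying by $2U(x_0,x_1)=1+S(x_0,x_1)$ and discarding the antisymmetric
terms, we obtain, for every bounded symmetric function~$f$,
\begin{equation}\label{eq:pair}
  \cy{f(x_0,x_1)}=15\iint f(x,y)\Bigl(1-K(x,y)+S(x,y)\bigl(d(y)-d(x)\bigr)\Bigr)dx\,dy.
\end{equation}

\section{Upper bounds}\label{sec:UB}

All five bounds come from the ten quantities in Table~\ref{tab:Q}.

\begin{table}[ht]
  \small
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{l|rrrrrrrrrr}
      & p_1 & p_2{+}p_5 & p_3{+}p_6 & p_4 & p_7 & p_8 & p_9 & p_{10} & p_{11} & p_{12}\\\hline
      Q_1=5\int d^4 & 1 & -3 & 1 & 5 & -3 & -3 & 1 & 1 & 1 & 5\\
      Q_2=5\int K^3 & 1 & -1 & 1 & -5 & -1 & -1 & 1 & 1 & 1 & -5\\
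      Q_3=15\int(d^2+e)^2 & 3 & -15 & 3 & 21 & -3 & -11 & -1 & 3 & 15 & 5\\
      Q_4=\frac16\cy{M^2} & 0 & 1 & 0 & -1 & 1 & 1 & 0 & 0 & -4 & -5\\
      Q_5=\frac16\cy{Y^2} & 0 & 1 & 0 & -1 & 0 & 0 & 0 & 0 & -1 & 0\\
      Q_6=\frac12\cy{(C_0-C_1)^2} & 0 & 0 & 0 & 0 & 6 & -1 & -4 & -2 & 6 & -5\\
      Q_7=\frac12\cy{(A_0-A_1)^2} & 0 & 0 & 0 & 0 & 2 & 0 & -1 & -1 & 0 & 0\\
      Q_8=\frac12\cy{(2Y-Y_0-Y_1)^2} & 0 & 12 & 0 & -12 & 3 & -9 & -1 & 10 & -15 & -10\\
      Q_9=\frac12\cy{K(x_0,x_1)^2} & 0 & 3 & -2 & 3 & 5 & -3 & 0 & -4 & 0 & 15\\
      Q_{10}=\frac12[(A_1{+}A_2{-}B_0{-}B_1)^2] & 0 & 0 & 1 & 0 & 0 & -3 & 2 & -2 & 6 & -5
    \end{array}
  \]
  \caption{Each row gives the coefficients of~$Q_j$ as a linear form in the densities.}
  \label{tab:Q}
\end{table}

\begin{lemma}\label{lem:Q}
  The quantities $Q_1,\ldots,Q_{10}$ are non-negative and have the expansions
  shown in Table~\ref{tab:Q}.
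\end{lemma}

\begin{proof}
  Each is an integral of a square; for~$Q_2$ this is~\eqref{eq:K3}.

  The rows $Q_1$ and~$Q_2$ follow from Lemma~\ref{lem:parity}, because on
  $T_5^i$ we have $X=5$ for $i\in\{4,12\}$, $X=-3$ for $i\in\{2,5,7,8\}$, and
  $X=1$ otherwise. The rows $Q_5$, $Q_7$ and~$Q_{10}$ come directly from
  Table~\ref{tab:prod}. So does~$Q_6$, by way of
  \begin{equation}\label{eq:C}
    \cy{C_i^2}=6p_7+6p_{11},\qquad \cy{C_0C_1}=p_8+4p_9+2p_{10}+5p_{12}.
  \end{equation}
  For $Q_4$, $Q_8$ and~$Q_9$, substitute~\eqref{eq:YZ} in
  \begin{align*}
    6Q_4&=\cy{Y^2}+6\cy{YY_0}+3\cy{Y_0^2}+6\cy{Y_0Y_1},\\
    2Q_8&=4\cy{Y^2}-8\cy{YY_0}+2\cy{Y_0^2}+2\cy{Y_0Y_1},\\
    2Q_9&=\cy{Z^2}-2\cy{ZZ_0}+3\cy{Z_0^2}-2\cy{Z_0Z_1},
  \end{align*}
  where the last line uses~\eqref{eq:dK}.

  For~$Q_3$, we compute $\cy{d(x_0)d(x_1)}$ in two ways. Since $\int d=0$ and
  $\iint d(x)K(x,y)d(y)=\int e^2$, equation~\eqref{eq:pair} gives
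  \[
    \cy{d(x_0)d(x_1)}=-15\int(e^2+2d^2e)=3Q_1-Q_3.
  \]
  By~\eqref{eq:dK} we also have $d(x_0)d(x_1)=(Y+Y_2)^2-(Y_0-Y_1)^2$, so
  \begin{align*}
    3Q_1-Q_3&=\cy{Y^2}+2\cy{YY_0}-\cy{Y_0^2}+2\cy{Y_0Y_1}\\
    &=6(p_2+p_5-p_4-p_7)+2p_8+4p_9-12p_{11}+10p_{12}.\qedhere
  \end{align*}
\end{proof}

\begin{proposition}\label{prop:ub}
  Every kernel satisfies
  \begin{align}
    5-16(p_2+p_5+p_7+p_8)&=3Q_1+2Q_2,\label{eq:7}\\
    1-16(p_{11}+p_{12})&=Q_1+4Q_4,\label{eq:11}\\
    6-16p_9&=3Q_1+Q_3+30Q_5+3Q_6+29p_8+6p_{10}+p_{12},\label{eq:9}\\
    15-128p_8&=9Q_1+3Q_2+Q_3+8Q_7+4Q_8+4Q_9+8Q_{10}.\label{eq:8}
  \end{align}
  In particular, $p_7\leq5/16$, $p_{11}+p_{12}\leq1/16$, $p_9\leq3/8$ and
  $p_8\leq15/128$.
\end{proposition}

\begin{proof}
  Multiply each constant on the left by $p_1+\cdots+p_{12}=1$ and compare
  coefficients in Table~\ref{tab:Q}. For example, the coefficient of~$p_8$ on
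  the right of~\eqref{eq:8} is $-27-3-11+0-36-12-24=15-128$, and every other
  column sums to~$15$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

When one of the bounds is attained, every term on the right of the
corresponding identity vanishes. All four identities contain~$Q_1$, so every
extremal kernel is balanced. If $p_{11}+p_{12}=1/16$, then also $M=0$ on
$3$-cycles. By~\eqref{eq:dK} this gives $Y_i=0$ for all~$i$, and hence $Y=0$.
That is,
\begin{equation}\label{eq:opp}
  p_{11}+p_{12}=\tfrac1{16}\quad\Longrightarrow\quad
  W=L\text{ and }A_i=B_i\text{ on $3$-cycles.}
\end{equation}

\subsection{Quasi-random uniqueness}

\begin{theorem}\label{thm:uqr}
  If $p_8=15/128$, then $U=1/2$ almost everywhere.
\end{theorem}

\begin{proof}
  By~\eqref{eq:8} we have $Q_2=Q_9=0$. As $d=0$, equation~\eqref{eq:pair} with
  $f=K^2$ gives $15\int K^2=2Q_9+3Q_2=0$. So, for every measurable set~$E$,
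  \[
    \int\Bigl(\int_E S(x,z)\,dx\Bigr)^2dz=\int_{E\times E}K=0.
  \]
  Thus $S$ has integral zero on every rectangle, and $S=0$ almost everywhere.
\end{proof}

\subsection{Quasi-carousel uniqueness}

The next proof follows Coregliano~\cite{Cor} and uses the cyclic order of
Brouwer~\cite{Bro}.

\begin{lemma}\label{lem:carousel}
  If $U$ is balanced and $W=L=0$ on $3$-cycles, then $U$ is equivalent
  to~$\UR$.
\end{lemma}

\begin{proof}
  Since $\cy{W}=\cy{L}=0$, the tournament $G=G_{2n+1}(U)$ is almost surely
  locally transitive. Each outdegree is binomial with parameters $2n$
  and~$1/2$. So, with probability $1-o(1)$, all outdegrees are within
  $n^{2/3}$ of~$n$. Assume both properties hold.

  Fix a vertex~$v_0$. List its outneighbours as $v_1,\ldots,v_a$ and its
  inneighbours as $v_{a+1},\ldots,v_{2n}$, so that earlier vertices beat later
  ones within each list. If $1\leq i\leq a<j<l$ and $v_i\to v_l$, then
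  $v_i\to v_j$, since otherwise $v_j$ beats the $3$-cycle $v_0v_iv_l$. Hence,
  for $i\leq a$, the outneighbourhood of~$v_i$ is an initial segment of
  $v_{i+1},\ldots,v_{2n}$. For $a<i<j$, we have $v_i\to v_j$ and
  $j-i\leq n+n^{2/3}$.

  It follows that a pair $i<j$ is oriented in the same way in $G$
  and~$R_{2n+1}$ unless $|j-i-n|\leq n^{2/3}$. There are only $o(n^2)$ such
  exceptions. Therefore
  $p(T;U)=\mathbb{E}[p(T;G)]=p(T;R_{2n+1})+o(1)$ for every~$T$.
\end{proof}

\begin{theorem}\label{thm:ucar}
  If $p_7=5/16$ or $p_{12}=1/16$, then $U$ is equivalent to~$\UR$.
\end{theorem}

\begin{proof}
  If $p_7=5/16$, then $p_2=p_5=0$ by~\eqref{eq:7}, so $\cy{W^2}=\cy{L^2}=0$.

  If $p_{12}=1/16$, then $p_{11}=Q_4=0$ by~\eqref{eq:11}. The row~$Q_4$ now
  reads $p_2+p_5+p_7+p_8=p_4+5/16$, so $p_4=0$ by~\eqref{eq:7}.
  By~\eqref{eq:opp}, we get $\cy{W^2}=\cy{L^2}=\cy{WL}=3p_4+3p_{11}=0$.

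  In both cases Lemma~\ref{lem:carousel} applies.
\end{proof}

\subsection{Quasi-triangular uniqueness}

We first reduce the case of~$T_5^{11}$ to that of~$T_5^9$.

\begin{lemma}\label{lem:11to9}
  If $p_{11}=1/16$, then $p_9=3/8$.
\end{lemma}

\begin{proof}
  We have $p_{12}=0$, and~\eqref{eq:opp} applies. Hence
  $2p_7=\cy{A_0^2}=\cy{A_0B_0}=p_9$, so $Q_7=-p_{10}$ and both vanish. By
  rotation and~\eqref{eq:opp}, all six of the $A_i$ and~$B_i$ are equal on
  $3$-cycles. This gives $Q_6=0$ and $p_8=\cy{A_0B_1}-\cy{A_0B_0}=0$. Moreover
  $Q_5=0$ because $W=L$, and $Q_1=Q_3=0$ because $d=0$. So the right side
  of~\eqref{eq:9} is zero.
\end{proof}

\begin{lemma}\label{lem:split}
  If $p_9=3/8$, then $U$ splits.
\end{lemma}

\begin{proof}
  By~\eqref{eq:9} and rotation, $p_8=p_{10}=p_{12}=0$, and on $3$-cycles we
  have $W=L$ and $C_0=C_1=C_2$. Table~\ref{tab:prod} shows that an arc from
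  $C_j$ to~$W$, or from $C_{j+1}$ to~$C_j$, creates $T_5^8$, $T_5^{10}$
  or~$T_5^{12}$. So, on $3$-cycles and for all~$j$,
  \begin{equation}\label{eq:noarcs}
    \iint w_{C_j}(z)w_W(y)U(z,y)\,dy\,dz
    =\iint w_{C_{j+1}}(z)w_{C_j}(y)U(z,y)\,dy\,dz=0.
  \end{equation}
  By~\eqref{eq:C}, we have $\cy{C_0^2}=\cy{C_0C_1}=3/2>120/81\geq\cy{1/81}$.
  We can therefore fix a triple that has all the properties above and also
  satisfies $C_0>1/9$. As $2W+3C_0=1$, it has $W<1/3<3C_0$.

  Now sum~$d$ over the class~$W$. Pairs inside~$W$ cancel by antisymmetry.
  Pairs with a point in some~$C_j$ contribute $3C_0W$ in total,
  by~\eqref{eq:noarcs}. Pairs with a point in~$L$ contribute at least~$-WL$.
  Since $U$ is balanced,
  \[
    0=\int w_W(y)d(y)\,dy\geq W(3C_0-W).
  \]
  This forces $W=L=0$. Thus $C_j=1/3$ for each~$j$, and $\sum_jw_{C_j}=1$
  almost everywhere.

  Let $\Omega_j=\{y:w_{C_j}(y)>0\}$. By~\eqref{eq:noarcs}, $U=0$ almost
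  everywhere on $\Omega_{j+1}\times\Omega_j$. The set
  $E=\Omega_j\cap\Omega_{j+1}$ is null, since otherwise $U$ would have
  average~$1/2$ on $E\times E$. So, up to null sets, the $\Omega_j$ partition
  $\Omega$ and the~$w_{C_j}$ are their indicators. This partition splits~$U$.
\end{proof}

\begin{theorem}\label{thm:utri}
  If $p_9=3/8$ or $p_{11}=1/16$, then $U$ is equivalent to~$\UC$.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:11to9} and~\ref{lem:split}, we have $p_9=3/8$ and $U$
  splits. Equation~\eqref{eq:rec} gives $\sum_jp(T_5^9;U_j)=9/8$. No term
  exceeds~$3/8$ by Proposition~\ref{prop:ub}, so all three equal~$3/8$, and the
  argument applies again to each~$U_j$. After $h$ rounds, $\Omega$ is cut into
  $3^h$ cells of equal measure, joined to each other as in~$\UC$. The
  probability that two of $|T|$ random points share a cell is at most
  $\binom{|T|}{2}3^{-h}$, so this number bounds $|p(T;U)-p(T;\UC)|$. Let
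  $h\to\infty$.
\end{proof}

\subsection{Proofs of the main theorems}

We use the standard compactness theorem for dense limits: \emph{every sequence
of tournaments of increasing sizes has a subsequence that converges to a
kernel.} For graphs it is due to Lov\'asz and Szegedy~\cite{LS};
see~\cite[Section~9]{DJ} for digraphs and~\cite[Section~2]{NRS} for the form
stated here.

\begin{proof}[Proof of Theorems~\ref{thm:qr}, \ref{thm:car} and~\ref{thm:tri}]
  Let $T$ be one of the five tournaments, let $U^*$ be the kernel paired with
  it in Lemma~\ref{lem:lb}, and let $c=p(T;U^*)$. For $n\geq5$, the expected
  density of~$T$ in~$G_n(U^*)$ is~$c$, so the maximum over tournaments of
  size~$n$ is at least~$c$. By compactness and Proposition~\ref{prop:ub}, the
  limit superior of these maxima is at most~$c$.

  By compactness again, a sequence~$(T_n)$ of increasing sizes satisfies
  $p(T;T_n)\to c$ if and only if every subsequential limit~$U$ has
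  $p(T;U)=c$. By Theorems~\ref{thm:uqr}, \ref{thm:ucar} and~\ref{thm:utri},
  this holds if and only if every such limit is equivalent to~$U^*$, which
  means that $(T_n)$ converges to~$U^*$.
\end{proof}

\end{document}
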